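\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\rb}{\bar\rho}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Periodic waves of the NLS equation]{On the stability and the variational characterization of all periodic waves for the NLS equation with power nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

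\begin{abstract}
We study the traveling waves with periodic modulus of the equation $iu_t+u_{xx}\pm|u|^{p-1}u=0$, including those with non-trivial phase. For the focusing equation with $1<p\le4$, and for the defocusing equation with $p\ge2$, we prove that every such wave is the unique minimizer of the energy, up to symmetries, among functions with the same period, Floquet multiplier, mass and momentum. All these waves are therefore orbitally stable in the energy space. Since unstable focusing waves exist for $p>(9+\sqrt{57})/4\approx4.137$, this decides for each integer power whether all waves are stable.

In the cubic case we obtain the non-degeneracy condition left unproved by Gallay and Haragus, the conjecture of Gustafson, Le Coz and Tsai on snoidal waves, and its extension to complex waves. The proof does not use integrability. It combines a rigidity property of the generalized kernel with a continuation argument.
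\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
iu_t+u_{xx}+\nu|u|^{p-1}u=0,\qquad p=2\si+1>1,
\end{equation}
which is focusing for $\nu=1$ and defocusing for $\nu=-1$. It is posed in the space
$$
X_{T,\theta}=\{u\in H^1_{loc}(\R):\ u(x+T)=e^{i\theta}u(x)\},
$$
with the norm of $H^1(0,T)$. The Cauchy problem is locally well-posed there, and globally so if $\nu=-1$ or $p<5$, by the standard one-dimensional theory \cite{Ca}. With $F(\rho)=\rho^{\si+1}/(\si+1)$, the flow conserves
$$
M(u)=\int_0^T|u|^2dx,\quad P(u)=\int_0^T\Im(\bar uu_x)\,dx,\quad
\cE(u)=\int_0^T\big(|u_x|^2-\nu F(|u|^2)\big)dx.
$$
We ask whether \emph{all} periodic waves of \eqref{nls} are stable in their own space $X_{T,\theta}$, and whether they minimize $\cE$ at fixed $M$ and $P$.

Most earlier work deals with $p=3$. Angulo \cite{An} proved the stability of the dnoidal waves. Gallay and Haragus \cite{GH} considered the whole family of complex waves. They proved stability in the defocusing case, and reduced the focusing case to the sign of a determinant, which they evaluated numerically. Deconinck and Upsal \cite{DU} later proved orbital stability results for the focusing cubic waves, including subharmonic ones. Their method uses the Lax pair and the higher conservation laws, and thus smoother perturbations.

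On the variational side, Gustafson, Le Coz and Tsai \cite{GLT} identified the dnoidal and cnoidal waves as global minimizers. They conjectured that the snoidal wave is the unique anti-periodic minimizer with given mass and zero momentum. Kfoury, Le Coz and Tsai \cite{KLT} studied the cubic problem for general momentum and Floquet multiplier, and found numerically that the complex waves are minimizers too.

For other powers there are results on real waves, see for instance \cite{AN,KL}. For complex waves, general stability criteria are available \cite{BMR,AR}. To our knowledge, these have been verified only numerically, or in the limits of small amplitude and long period.

Our strategy comes from the work of Hakkaev, Stanislavova and Stefanov \cite{HSS} on the Benney system. They showed that the generalized kernel of the linearization has the same dimension throughout the parameter domain. This allowed them to carry information from one accessible regime to all parameters, without evaluating the full matrix in the index formula. Their rigidity statement rests on elliptic functions. Here the waves are not explicit, and we replace those computations by a study of one quadratic polynomial attached to a hypothetical extra element of the generalized kernel.

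\subsection{Periodic traveling waves}
A \emph{periodic wave} is a solution
\begin{equation}\label{ode}
u=e^{i(\om-c^2)t}e^{icx}U(x-2ct),\qquad U_{xx}-\om U+\nu|U|^{2\si}U=0,
\end{equation}
for which $\rho=|U|^2$ is periodic and non-constant. We call $U$ the \emph{profile}, and we let $T$ be the minimal period of $\rho$. By Galilean invariance we may usually take $c=0$. The quantities $J=\Im(\bar UU_x)$ and $E=|U_x|^2-\om\rho+\nu F(\rho)$ are constant, and
\begin{equation}\label{W}
\rho_x^2=4W(\rho),\quad \rho_{xx}=2W'(\rho),\qquad W=-J^2+E\rho+\om\rho^2-\nu\rho F(\rho).
\end{equation}
Primes denote derivatives in $\rho$. The numbers $a=\min\rho$ and $b=\max\rho$ are simple zeros of $W$. Using square brackets for divided differences, set
$$
\Omega=(\rho-a)(b-\rho),\qquad h(\rho)=F[a,b,\rho],\qquad \phi=\rho h .
$$
Since $F+\Omega h$ is affine, $W-\nu\Omega\phi$ is a polynomial of degree at most two which vanishes at $a$ and $b$. So there is a constant $g_0$ with
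\begin{equation}\label{g}
W=\Omega g,\qquad g=g_0+\nu\phi,\qquad J^2=abg_0 .
\end{equation}
Here $g>0$ on $[a,b]$, and $g_0\ge0$ (if $a=0$, then $g_0=g(a)$). Conversely, such a triple $(a,b,g_0)$ determines $J^2,E,\om$, and the data
\begin{equation}\label{data}
U(0)=\sqrt b,\qquad U_x(0)=iJ/\sqrt b
\end{equation}
produce a profile. We summarize this as follows.

\begin{proposition}\label{prop:ex}
Up to translation, phase and conjugation, profiles correspond bijectively to triples with $0\le a<b$, $g_0\ge0$ and $g>0$ on $[a,b]$. A profile is \emph{positive} if $g_0=0$, which requires $\nu=1$. It is real and \emph{sign-changing} if $a=0$. In all other cases $J\ne0$.
\end{proposition}

We write $\int f\,dx$ for $\int_0^Tf(\rho(x))dx$ and put $\rb=M/T$. The measure $d\mu=\Omega^{-1/2}d\rho$ on $[a,b]$ has mass $\pi$, and
\begin{equation}\label{avg}
\int f\,dx=\int_a^bfW^{-1/2}d\rho=\int fg^{-1/2}d\mu .
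\end{equation}
Every profile lies in some $X_{T,\theta}$. The angle
$$
\Theta=\theta-TP/M\in\R/2\pi\mathbb Z
$$
is unchanged by $u\mapsto e^{icx}u$. It equals $0$ for plane waves and positive profiles, and $\pi$ for sign-changing profiles. For $J>0$ we have $P=JT$, $\theta=J\int\rho^{-1}dx$ and $\int\rho^{-1}d\mu=\pi/\sqrt{ab}$. Hence $\Theta$ is represented by the real number
\begin{equation}\label{Theta}
\Theta=J\int\Big(\frac1\rho-\frac1\rb\Big)dx
=\pi+J\int\Big(\frac{1-\sqrt{g/g_0}}{\rho}-\frac1\rb\Big)dx .
\end{equation}
The second form extends the renormalized phase of \cite{GH}. Its integral is continuous in $(a,b,g_0)$ up to $a=0$, because $h$ is.

\subsection{Linearized equations}
Substituting $u=e^{i\om t}(U+z)$ in \eqref{nls} and keeping the linear terms gives $z_t=\cJ\cH z$, where
$$
\cJ=-i,\qquad \cH z=-z_{xx}+\om z-\nu\rho^\si z-2\nu\si\rho^{\si-1}\Re(\bar Uz)U .
$$
These operators are real-linear, and $\cH$ is self-adjoint for $\dpr{z}{w}=\Re\int_0^Tz\bar w\,dx$. The kernel of $\cH$ contains $iU$ and $U_x$. Both belong to the tangent space of the constraints,
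$$
\cT=\{z\in X_{T,\theta}:\ \dpr{z}{U}=\dpr{z}{iU_x}=0\}.
$$

\begin{definition}
A wave is spectrally stable if the complexification of $\cJ\cH$ has no eigenvalue with positive real part. It is orbitally stable if, for every $\epsilon>0$, all solutions that start close enough to it in $X_{T,\theta}$ remain for all time within $\epsilon$ of the set of its translates and phase rotations.
\end{definition}

\subsection{Main results}
Both theorems hold in the range
\begin{equation}\label{range}
\nu=1,\ \ 1<p\le4,\qquad\text{or}\qquad\nu=-1,\ \ p\ge2 .
\end{equation}

\begin{theorem}[The waves are the unique minimizers]\label{thm:min}
Assume \eqref{range}. For all $T,M_0>0$ and $\theta,P_0\in\R$, the problem
\begin{equation}\label{min}
\min\{\cE(u):\ u\in X_{T,\theta},\ M(u)=M_0,\ P(u)=P_0\}
\end{equation}
has exactly one solution, up to translation and phase. Every periodic wave $e^{icx}U$ is this solution for its own values of $T,\theta,M,P$. If no periodic wave has the given values, then $\theta=TP_0/M_0$ modulo $2\pi$ and the solution is a plane wave.
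\end{theorem}

{\bf Remark:} The case $\nu=-1$, $p=3$, $\theta=\pi$, $P_0=0$ is the conjecture of \cite{GLT}. The case $p=3$ with general $\theta,P_0$ proves what was observed in \cite{KLT}.

\begin{theorem}[Stability of all periodic waves]\label{thm:stab}
Assume \eqref{range}. Every periodic wave of \eqref{nls} is orbitally and spectrally stable. Moreover, $\dpr{\cH z}{z}\ge0$ on $\cT$, with equality only for $z\in\spn[iU,U_x]$.
\end{theorem}

{\bf Remark:} For $\nu=1$, $p=3$, the last assertion gives the determinant condition of \cite{GH}, see Section \ref{sec:index}.

Some upper bound on $p$ is needed in the focusing case. A standard bifurcation computation, recalled in Section \ref{sec:unst}, gives unstable waves for $p>p_*=(9+\sqrt{57})/4$. We claim no novelty for this: the exponent $p_*$ appears in Yamazaki \cite{Ya}, and $p=5$ is treated in \cite{AN}. Thus, for integer $p\ge2$, all waves are stable exactly when $\nu=-1$ or $p\le4$. We do not treat the ranges $\nu=1$, $4<p\le p_*$ and $\nu=-1$, $1<p<2$.

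Section \ref{sec:2} recalls the index count and proves two lemmas, on the function $g$ and on derivatives of averages. Section \ref{sec:3} opens with the rigidity statement, Proposition \ref{prop:rig}. We deduce the theorems from it by continuation, and then prove it, separately for focusing and defocusing waves.

\section{Preliminaries}\label{sec:2}

\subsection{Instability index count}\label{sec:index}
We recall the result of \cite{KKS} in our setting. Suppose that $\ker\cH=\spn[iU,U_x]$, and let $D$ be the matrix of $\dpr{\cH^{-1}\cdot}{\cdot}$ on the vectors $U,iU_x$. Then $D$ is invertible exactly when the form of $\cH$ on $\cT$ has kernel $\ker\cH$. In that case the generalized kernel of $\cJ\cH$ has the minimal dimension four, and
\begin{equation}\label{index}
k_r+2k_c+2k_i^-=n(\cH|_{\cT})=n(\cH)-n(D).
\end{equation}
Here $n$ is the Morse index. The numbers $k_r,k_c,k_i^-$ count the positive eigenvalues of $\cJ\cH$, its complex quadruplets, and its imaginary pairs of negative Krein signature.

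For the focusing cubic waves considered in \cite{GH}, the kernel is as above and $n(\cH)=1$. Theorem \ref{thm:stab} then gives $\det D<0$. This is the condition of \cite{GH}, since the Hessian used there is congruent to $-D$.

\subsection{Information about $g$}
Set $\eta=\rho h'/h$.

\begin{lemma}\label{lem:h}
The following hold for $0<\rho\le b$.
\begin{enumerate}
\item $h>0$ and $0<\phi'\le C_\si b^{\si-1}$. The function $\phi$ is concave if $\si\le1$, and convex if $\si\ge1$.
\item If $\si\le1$, then $h$ and $\eta$ are non-increasing.
\item $(b-\rho)\phi'(\rho)\le\max(1,\si^{-1})\,(\phi(b)-\phi(\rho))$.
\item If $1<\si\le3/2$ and $a>0$, then $h^2$ is concave, and on $[a,b]$
$$
0<(\rho+b)h'\le h,\qquad 2(2\rho+a)h'\le h .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hermite--Genocchi formula, $k!\,f[x_0,\dots,x_k]$ is the mean of $f^{(k)}(\sum\lambda_jx_j)$ over the standard simplex. With $N=\rho F$ we have $\phi=N[a,b,\rho]-F[a,b]$. So $\phi'=N[a,b,\rho,\rho]$ and $\phi''=2N[a,b,\rho,\rho,\rho]$. This gives (1). For the upper bound, note that the argument of $N'''$ lies between $\lambda_1b$ and $b$.

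For $\si\ge1$, (3) follows from convexity, and for $\si=1$ the function $h$ is constant. Let $\si<1$. The formula $\rho^\si=C\int_0^\infty\rho s^{\si-1}(s+\rho)^{-1}ds$ gives, with another $C>0$,
$$
h=C\int_0^\infty\frac{s^{\si+1}ds}{(s+a)(s+b)(s+\rho)},\qquad
\phi[\rho,y]=C\int_0^\infty\frac{s^{\si+2}ds}{(s+a)(s+b)(s+\rho)(s+y)} .
$$
Thus $h$ decreases. The first integrand is log-concave in $(\log s,\log\rho)$, and marginals of log-concave functions are log-concave \cite{Pr}. Hence $\log h$ is concave in $\log\rho$, which proves (2). Next, $\phi'(\rho)/\phi[\rho,b]$ is the mean of $\frac{s+b}{s+\rho}\le\frac{s+b}s$ for the weight
$$
\frac{s^2}{(s+a)(s+\rho)}\cdot\frac{s^\si}{(s+b)^2}.
$$
The first factor increases in $s$, while $(s+b)/s$ decreases. Chebyshev's inequality and an integration by parts give (3):
$$
\frac{\phi'(\rho)}{\phi[\rho,b]}\le\frac{\int_0^\infty s^{\si-1}(s+b)^{-1}ds}{\int_0^\infty s^\si(s+b)^{-2}ds}=\frac1\si .
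$$

For (4), put $r=\si-1\in(0,1/2]$. Up to a constant, $h^{1/r}$ is the $L^r$ mean over the simplex of positive affine functions of $\rho$. It is concave by the reverse Minkowski inequality. Therefore $h^2$ and $h$ are concave, and clearly $h'>0$. So $h-(\rho+b)h'$ is non-decreasing. Its value at $0$ is
$$
(F/\rho)[a,b]-b\,(F/\rho^2)[a,b]=a^r/(\si+1)>0 .
$$
Finally, the integral formula for $\rho^r$ yields
$$
F[a,b,\rho,y]=C\int_0^\infty\frac{s^{\si+1}ds}{(s+a)(s+b)(s+\rho)(s+y)} .
$$
This decreases in $y$, and increases in $y$ after multiplication by $y$. Thus $\partial_ah\ge h'$ and $b\,\partial_bh\ge\rho h'$ on $[a,b]$. By homogeneity,
$rh=\rho h'+a\,\partial_ah+b\,\partial_bh\ge(2\rho+a)h'$.
\end{proof}

\subsection{Derivatives of averages}
Let $\cO$ be the set of profiles normalized by \eqref{data}. The flow of the profile equation is $C^1$, and the zeros of $\rho_x$ are simple. Hence $(b,J,\om)$ identifies $\cO$ with an open subset of $\R^3$, on which $T,M,\Theta$ are $C^1$. Since $W'(b)\ne0$, we may also use $(J,E,\om)$ as local coordinates. A dot denotes the derivative along a tangent vector to $\cO$. To such a vector we attach the variation of $W$ at fixed $\rho$,
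\begin{equation}\label{q}
q(\rho)=q_0+q_1\rho+q_2\rho^2=-2J\dot J+\dot E\rho+\dot\om\rho^2 .
\end{equation}
For $f\in C^1[a,b]$, define $\ell(f)$ through Hadamard's finite part,
$$
\int_{a+\epsilon}^{b-\epsilon}fW^{-3/2}d\rho=C_f\,\epsilon^{-1/2}-\ell(f)+o(1),\qquad\epsilon\to0 .
$$

\begin{lemma}\label{lem:l}
Let $f\in C^1[a,b]$ and $H=fg^{-3/2}$. Then
\begin{gather}
\ell(fW)=-\int f\,dx,\qquad\ell(fW')=-2\int f'dx,\label{l1}\\
\ell((b-\rho)f)=\int\frac{H(a)-H}{\rho-a}\,d\mu=-\frac2{b-a}\int(b-\rho)H'd\mu,\label{l2}\\
\ell((\rho-a)f)=\int\frac{H(b)-H}{b-\rho}\,d\mu=\frac2{b-a}\int(\rho-a)H'd\mu .\label{l3}
\end{gather}
If $f$ is $C^1$ near $[a,b]$, the derivative of $\int f\,dx$ along a tangent vector is $\frac12\ell(qf)$.
\end{lemma}

\begin{proof}
Note that $g\in C^1[a,b]$ also when $a=0$, since then $(\si+1)\phi=\rho(b^\si-\rho^\si)/(b-\rho)$. The first identity in \eqref{l1} is \eqref{avg}. The second holds because $(fW^{-1/2})'$ has finite part zero. For \eqref{l2}, write
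$$
(b-\rho)fW^{-3/2}=\frac{H}{(\rho-a)\sqrt\Omega}=-\frac{2H}{b-a}\Big(\sqrt{\frac{b-\rho}{\rho-a}}\Big)' .
$$
A constant $H$ contributes zero, so we may subtract $H(a)$ and integrate by parts. The proof of \eqref{l3} is symmetric.

Let $v=\dot\rho$. Differentiating \eqref{W} gives $\rho_xv_x-\rho_{xx}v=2q$. Hence on $(0,T/2)$
$$
\big(f(\rho)v/\rho_x\big)_x=f'(\rho)v+2qf/\rho_x^2 .
$$
We have $v_x(0)=0$ and $v_x(T/2)=-\rho_{xx}(T/2)\dot T/2$. Integrate over the set where $a+\epsilon\le\rho\le b-\epsilon$, and compare the constant terms. The result is
$$
-\tfrac12f(a)\dot T=\int_0^{T/2}f'(\rho)v\,dx-\tfrac14\ell(qf),
$$
which is the last assertion.
\end{proof}

\section{Stability analysis of the waves}\label{sec:3}

We assume \eqref{range}, except in Section \ref{sec:unst}. The next statement is the rigidity of the generalized kernel, expressed in terms of the profile equation.

\begin{proposition}\label{prop:rig}
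The differential of $(T,M,\Theta)$ is invertible at every point of $\cO$.
\end{proposition}

We first derive the theorems from it. Its proof occupies Sections \ref{sec:red}--\ref{sec:def}.

\subsection{Continuation}

\begin{proposition}\label{prop:inj}
The map $(T,M,\Theta)$ is injective on $\cO$. Every positive profile satisfies $2\si\rb^\si T^2>4\pi^2$.
\end{proposition}

\begin{proof}
\emph{Real profiles.} The functions $T,M$ are even in $J$. So Proposition \ref{prop:rig} implies
\begin{equation}\label{block}
\det\frac{\partial(T,M)}{\partial(b,\om)}\ne0\qquad\text{when }J=0 .
\end{equation}
Consequently, $M$ is locally injective, and hence strictly monotone, along any simple curve of real profiles with a fixed period.

Let $a=0$ and $b>0$. By \eqref{avg} and Lemma \ref{lem:h}(1), the period decreases strictly from $\infty$ to $0$ as $g_0$ runs through its admissible values. So the sign-changing profiles of period $T$ form one curve, parametrized by $b$. At most one of them has a given mass.

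The scaling $U\mapsto\lambda^{1/\si}U(\lambda x)$ preserves $2\si\rb^\si T^2$. It shows that the positive profiles of period $T$ form one curve, parametrized by $a/b\in(0,1)$. Thus $2\si\rb^\si T^2$ is strictly monotone in $a/b$. To find its limits, take $b=1$. As $a\to1$ we have $g\to\si/2$, and the limit is $4\pi^2$. As $a\to0$, the bound $g\le C\rho$ shows that $T\to\infty$ and that $M$ stays away from zero. The limit is then $\infty$, as $\si<2$. This proves the second assertion.

\emph{Compactness.} Fix $T,M$, and let $\cC\subset\cO$ be the corresponding level set. It is a $C^1$ one-dimensional submanifold, on which $\Theta$ has no critical point. On $\cC$ we have $a<\rb<b$ and $\min g\le\pi^2/T^2$. By Lemma \ref{lem:h}(1), both $g_0$ and $g$ are at most $C(1+b^\si)$. If $\nu=1$, then \eqref{avg} gives $M\ge C^{-1}b(1+b^\si)^{-1/2}$. If $\nu=-1$, the weight $g^{-1/2}$ increases, so $\rb\ge b/2$. In both cases $b$ is bounded, and so are $g_0$, $J$ and $g'$. Also, $\min g$ stays away from zero. Indeed, it is attained at an endpoint, and $\int g^{-1/2}d\mu$ would diverge logarithmically if $\min g\to0$.

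Let $\cC_+=\cC\cap\{J>0\}$, with $\Theta$ given by \eqref{Theta}. By these bounds, a sequence with no limit point in $\cC_+$ has a subsequence of one of three kinds:
\begin{itemize}
\item $b-a\to0$, and then $\Theta\to0$;
\item it converges to a positive profile in $\cC$, and then $\Theta\to0$;
\item it converges to a sign-changing profile in $\cC$, and then $\Theta\to\pi$.
\end{itemize}

\emph{Conclusion.} Each component of $\cC_+$ is an open arc on which $\Theta$ is strictly monotone. By the list above, $\Theta$ maps it onto $(0,\pi)$, and one of its ends accumulates at a sign-changing profile. There is at most one such profile in $\cC$, and near it $\cC$ is a graph over $J$, by \eqref{block}. Hence $\cC_+$ has at most one component. By conjugation, $\Theta$ maps $\cC\cap\{J<0\}$ injectively into $(-\pi,0)$. The values $0$ and $\pi$ belong to real profiles, and we have seen that each is taken at most once.
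\end{proof}

\subsection{Proof of Theorem \ref{thm:min}}
The constraints in \eqref{min} can be met by a sum of two Fourier modes. Bounds on $\cE$ and $M$ control the $H^1$ norm, by the Gagliardo--Nirenberg inequality if $\nu=1$. The functionals $M$, $P$ and $\int F(|u|^2)$ are weakly sequentially continuous. So a minimizer $u$ exists.

If $u$ and $iu_x$ are linearly dependent over $\R$, then $u$ is a plane wave. Otherwise, the Lagrange multiplier rule gives $u=e^{icx}U$, with $U$ solving the equation in \eqref{ode}. If $\rho=|U|^2$ is constant, $u$ is again a plane wave. If not, $\rho$ has minimal period $T/k$ for an integer $k\ge1$.

We claim that $k=1$. Put $\tilde\rho(x)=\rho(x/k)$, which is equimeasurable with $\rho$ on $[0,T]$. If $\rho>0$, let $\tilde u$ have modulus $\tilde\rho^{1/2}$ and phase derivative $c+J/\tilde\rho$. If $\rho$ has a zero, then $J=0$. In that case translate so that $\rho(0)=0$, set $\tilde u=e^{icx}\tilde\rho^{1/2}$ on $[0,T]$, and extend it with multiplier $e^{i\theta}$. Either way $\tilde u$ is admissible in \eqref{min}, and
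$$
\cE(u)-\cE(\tilde u)=(1-k^{-2})\int_0^T(\partial_x|u|)^2dx .
$$
Thus $k=1$.

The data in \eqref{min} determine $\Theta$. By Proposition \ref{prop:inj} they determine the profile, and then $c=(P_0-JT)/M_0$. So, up to symmetries, at most one periodic wave has these data. At most one plane wave has them, and only if $\Theta=0$.

It remains to exclude the plane wave when both exist. The profile is then positive. A Galilean transformation changes $\cE$ by a constant on the admissible set, so we may assume $\theta=P_0=0$. The plane wave is now $\rb^{1/2}$. The admissible functions $u_\epsilon=\rb^{1/2}(1+\epsilon\cos(2\pi x/T))^{1/2}$ satisfy
$$
\cE(u_\epsilon)-\cE(u_0)=\frac{M_0}8\Big(\frac{4\pi^2}{T^2}-2\si\rb^\si\Big)\epsilon^2+o(\epsilon^2).
$$
This is negative for small $\epsilon\ne0$, by Proposition \ref{prop:inj}. \qed

\subsection{Proof of Theorem \ref{thm:stab}}
Take $c=0$ and $U\in\cO$. Orbital stability follows by the argument of Cazenave and Lions \cite{CL}. Let $u_j$ be solutions with $u_j(0)\to U$, and let $t_j\in\R$. By the conservation laws, $u_j(t_j)$ is bounded in $H^1$, and each of its weak limit points solves \eqref{min} with the data of $U$. The energies converge, so the convergence is strong. By Theorem \ref{thm:min}, the limit lies on the orbit of $U$.

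Minimality also gives $\dpr{\cH z}{z}\ge0$ on $\cT$. Suppose that equality holds for $z$. Then $\cH z=-\beta_1U+2i\beta_2U_x$ for some real $\beta_1,\beta_2$. Since $\cH(ixU)=-2iU_x$, the function $w=z+i\beta_2xU$ solves the differential equation $\cH w=-\beta_1U$. Subtracting from $z$ a combination of $iU$ and $U_x$, we arrange that $\Im w(0)=\Re w_x(0)=0$. This is possible because the relevant determinant is $\rho_{xx}(0)/2\ne0$. Now $w=\dot U$ for a tangent vector to $\cO$ with $\dot\om=\beta_1$.

The function $\dot\rho=2\Re(\bar Uz)$ is $T$-periodic and has mean zero. Hence $\dot T=\dot M=0$. Evaluating $w$ at $0$ and $T$ gives $\dot\theta=\beta_2T$, while $z\perp iU_x$ gives $\dot JT=\beta_2M$. Therefore $\dot\Theta=\dot\theta-\dot JT^2/M=0$. By Proposition \ref{prop:rig} the tangent vector vanishes. So $w=0$, $\beta_2=0$ and $z=0$.

Finally, let $\cJ\cH z=\lambda z$ with $\Re\lambda>0$. Then $z$ lies in the complexification of $\cT$, and the Hermitian form of $\cH$ vanishes on it. Thus $z\in\ker\cH$, and so $z=0$. \qed

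\subsection{Unstable waves}\label{sec:unst}
Let $\nu=1$, $\om=1$, and consider the positive profiles near the equilibrium $U=1$, whose energy we call $E_0$. Their period and mean density are analytic in $\epsilon=(E-E_0)/(p-1)$. The usual expansion for an anharmonic oscillator reads
$$
T=\frac{2\pi}{\sqrt{p-1}}\Big(1+\frac{p(p+3)}{24}\epsilon+O(\epsilon^2)\Big),\qquad
\rb=1-\frac{p-1}2\epsilon+O(\epsilon^2).
$$
Here $\cH=\operatorname{diag}(L_+,L_-)$, and $L_-\ge0$ has kernel $\spn[U]$. Since $\partial_ET>0$, we have $n(L_+)=1$ and $\ker L_+=\spn[U_x]$, see \cite{BMR}. When these profiles are rescaled to a common period, $\om$ becomes proportional to $T^2$ and $M$ to $\rb\,T^{4/(p-1)}$. So, at $\epsilon=0$, $dM/d\om$ is a positive multiple of
$$
\frac{p(p+3)}{6(p-1)}-\frac{p-1}2=\frac{-2p^2+9p-3}{6(p-1)},
$$
which is negative for $p>p_*$. For such $p$ and small $\epsilon>0$, the matrix
$D=\operatorname{diag}(-\frac12dM/d\om,\dpr{L_-^{-1}U_x}{U_x})$ is positive definite. Then \eqref{index} gives $k_r=1$.

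\subsection{Proof of Proposition \ref{prop:rig}}\label{sec:red}
Take a tangent vector with $\dot T=\dot M=\dot\Theta=0$, and let $q$ be given by \eqref{q}.

It suffices to prove that $q\equiv0$. Indeed, then $\dot E=\dot\om=J\dot J=0$, and we only need $\partial_J\Theta\ne0$ at $J=0$. For a positive profile, \eqref{Theta} gives $\partial_J\Theta=\int(\rho^{-1}-\rb^{-1})dx>0$. For a sign-changing one, it gives
$$
\partial_J\Theta=\int\Big(\frac{1-\sqrt{g/g_0}}\rho-\frac1\rb\Big)dx .
$$
This is negative if $\nu=1$, since $g\ge g_0$. If $\nu=-1$, then $\si\ge1/2$, and Lemma \ref{lem:h}(3) shows that $g/(b-\rho)^2$ is non-decreasing. So $\sqrt{g/g_0}\ge1-\rho/b$, and the integrand is at most $1/b-1/\rb<0$.

Assume from now on that $q\not\equiv0$, and put $H=qg^{-3/2}$. We derive three properties of $q$. First, by Lemma \ref{lem:l}, the conditions $\dot T=\dot M=0$ imply
\begin{equation}\label{K1}
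\ell(q)=\ell(\rho q)=0,\qquad\int(\rho-\xi)H'd\mu=0\quad\text{for all }\xi\in\R .
\end{equation}
By \eqref{l2} and \eqref{l3}, $H$ is constant if it attains its maximum or its minimum at an endpoint. In every case, therefore,
\begin{equation}\label{K2}
H\text{ attains both }\max_{[a,b]}H\text{ and }\min_{[a,b]}H\text{ in }(a,b).
\end{equation}

Second, let $J\ne0$ and $I=\int(\rho^{-1}-\rb^{-1})dx$. The equation $2J\dot\Theta=0$ reads $J^2\ell(q/\rho)=q_0I$. Since $\rho^{-1}+\Omega/(ab\rho)$ is affine, \eqref{K1}, \eqref{l1} and \eqref{g} give
\begin{equation}\label{K3}
g_0\int\frac q{\rho g}\,dx=J^2\ell(q/\rho)=q_0I .
\end{equation}

Third, we use homogeneity. The function
$$
R=(\si+2)W-\rho W'=-(\si+2)J^2+(\si+1)E\rho+\si\om\rho^2
$$
is a polynomial. By \eqref{K1} and \eqref{K3}, $\ell(Rq/\rho)=-(\si+2)q_0I$. If $J=0$, then $q/\rho$ is a polynomial, and this holds with $q_0I$ read as zero. On the other hand, \eqref{l1} yields
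$$
\ell(Rq/\rho)=\int\Big(2q'-(\si+2)\frac q\rho\Big)dx=2Tq'(\rb)-(\si+2)\Big(q_0I+\frac{Tq(\rb)}\rb\Big).
$$
Comparing the two expressions, we obtain
\begin{equation}\label{K4}
2\rb\,q'(\rb)=(\si+2)\,q(\rb).
\end{equation}
The next two subsections show that \eqref{K1}--\eqref{K4} are incompatible.

\subsection{Focusing waves}
Let $\nu=1$, $\si\le3/2$ and $\gamma=2/\si-1>0$. By \eqref{K4},
$$
q=A\rho(\rho+\gamma\rb)+B(\rho-\rb)^2
$$
for some constants $A,B$. If $J=0$, then $B=0$. If $J\ne0$, we use $\rb^2I=\int(\rho-\rb)^2\rho^{-1}dx$ to write \eqref{K3} as
$$
Ag_0\int\frac{\rho+\gamma\rb}g\,dx=B\int\frac{(\rho-\rb)^2h}g\,dx .
$$
So, after a change of sign, $A>0$ and $B\ge0$. In particular $q_2>0$, and $q>0$ for $\rho>0$. If $a=0$, then $H(a)=0$ is a strict minimum, contrary to \eqref{K2}. Hence $a>0$.

Put $\psi=q_1+q_2\rho$. There is $\ka>0$ such that
\begin{equation}\label{kappa}
q_0=\ka g_0,\qquad\int\frac{\ka h-\psi}g\,dx>0 .
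\end{equation}
Indeed, if $J\ne0$ and $\ka=q_0/g_0$, the integral equals $\ka T/\rb$ by \eqref{K3}. If $J=0$, then $q_0=g_0=0$ and any large $\ka$ will do.

\subsubsection{The case $\si\le1$}
Suppose first that $q_1\le0$. At a critical point of $H$ we have $q'=\frac32qg'/g>0$ and
$$
\frac{g^{3/2}H''}{q'}=\frac{q''}{q'}-\frac{g'}{2g}-\frac{g''}{g'}\ge\frac1\rho-\frac1{2\rho}>0,
$$
because $g$ is concave and $g(0)\ge0$. So $H$ has no interior maximum, contrary to \eqref{K2}.

Now let $q_1>0$. From $g'=(1+\eta)h$ and $qh=\psi g+g_0(\ka h-\psi)$ we get
$$
\frac{g^{3/2}H'}\psi=S-\frac32mY,\qquad
S=\frac{q_2\rho}\psi-\frac{1+3\eta}2,\quad m=\frac{(1+\eta)g_0}g,\quad Y=\frac{\ka h}\psi-1 .
$$
By Lemma \ref{lem:h}, $S$ is strictly increasing, $Y$ is strictly decreasing, and $m$ is non-negative and non-increasing. With $d\tilde\mu=\psi g^{-3/2}d\mu$, \eqref{kappa} says that $\int Yd\tilde\mu>0$. Let $\zeta\in(a,b]$ be the zero of $Y$, or $\zeta=b$ if there is none.

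Suppose that $\zeta=b$ or $S(\zeta)\ge0$. Then $S-\frac32mY$ is strictly increasing on $[a,\zeta]$ and positive on $(\zeta,b]$. So there is $\xi$ with $(\rho-\xi)H'>0$ for $\rho\ne\xi$, contrary to \eqref{K1}.

Otherwise, let $\xi\in(\zeta,b]$ be the zero of $S$, or $\xi=b$ if there is none. The function $\chi=m\cdot(\xi-\rho)$ is non-negative and non-increasing on $[a,\xi]$, and non-positive on $[\xi,b]$. Hence $Y\cdot(\chi-\chi(\zeta))\ge0$ on $[a,b]$, and
$$
\int(\rho-\xi)H'd\mu=\int(\rho-\xi)S\,d\tilde\mu+\frac32\int Y\chi\,d\tilde\mu>\frac32\chi(\zeta)\int Yd\tilde\mu\ge0 .
$$
This again contradicts \eqref{K1}.

\subsubsection{The case $1<\si\le3/2$}
Now $\gamma<1$, so $q_1\le A\gamma\rb\le q_2b$. By Lemma \ref{lem:h}(4),
$$
h^2(\psi/h)'=q_2h-\psi h'\ge(q_2b-q_1)h'\ge0 .
$$
Thus \eqref{kappa} forces $\psi(a)<\ka h(a)$, that is,
\begin{equation}\label{left}
q(a)<\ka g(a).
\end{equation}
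We will show that $H(a)$ exceeds the value of $H$ at any interior critical point. This contradicts \eqref{K2}.

Multiplying $\rho$, $g$ and $q$ by positive constants, we place the critical point at $\rho=1$ and make $g(1)=q(1)=1$. We rescale $\ka$ and $h=(g-g_0)/\rho$ accordingly. This preserves $q_0=\ka g_0$, \eqref{left} and Lemma \ref{lem:h}(4). Set
$$
\tau=h(1)=1-g_0\in(0,1],\qquad\de=1-a\in(0,1),\qquad\al=2\de\,\eta(1).
$$
That lemma gives
\begin{equation}\label{alpha}
0<\al\le\frac\de{3-\de},\qquad h(a)\le\tau k,\quad\text{where }k=\sqrt{1-\al}.
\end{equation}
The polynomial $q$ is determined by $q(0)=\ka g_0$, $q(1)=1$ and $q'(1)=\frac32\tau(1+\eta(1))$. We find
$$
q(a)=aZ_1+\ka g_0\de^2,\qquad g(a)=aZ_0+g_0\de^2,
$$
where $Z_0=g_0(1+\de)+h(a)$ and
$$
Z_1=(1-\tau)(1+\de)+\tau\Big(1-\frac\de2-\frac{3\al}4\Big)>0 .
$$
By \eqref{left}, $\ka>Z_1/Z_0$. Hence $q(a)\ge g(a)Z_1/Z_0$, and \eqref{alpha} gives
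$$
H(a)^2\ge\frac{Z_1^2}{Z_0^2\,g(a)}\ge\frac{Z_1^2}{Z_2^2Z_3},\qquad
Z_2=(1-\tau)(1+\de)+\tau k,\quad Z_3=1-\tau+\tau ak .
$$
A direct expansion shows that
$$
Z_1^2-Z_2^2Z_3=c_1\tau(1-\tau)^2+c_2\tau^2(1-\tau)+c_3\tau^3,
$$
with
\begin{align*}
c_1&=(1+\de)\big[3(1-\tfrac\al2-k)+\de^2k\big],\\
c_2&=\tfrac54\de^2-\tfrac34\al\de+\tfrac9{16}\al^2-2\al\de^2,\\
c_3&=(1-\tfrac\de2-\tfrac{3\al}4)^2-ak^3 .
\end{align*}
Since $k\le1-\al/2$, we have $c_1>0$. Since $\de<1$ and $\al\le\de/2$,
$$
c_2\ge\tfrac54\de^2-\tfrac{11}4\al\de+\tfrac9{16}\al^2\ge\de^2/64 .
$$
For $c_3$ we use $k^3\le(1-\al)(1-\al/2-\al^2/8)$, and then $\de\ge3\al/(1+\al)$:
$$
c_3\ge\Big(\frac\de2-\frac{3\al}4\Big)^2-\frac{(1-\de)\al^2(3+\al)}8
\ge\frac{\al^2(3-14\al+23\al^2+4\al^3)}{16(1+\al)^2}>0 .
$$
The last inequality holds because $14^2<4\cdot3\cdot23$. Therefore $H(a)>1=H(1)$, as claimed.

\subsection{Defocusing waves}\label{sec:def}
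Let $\nu=-1$ and $\si\ge1/2$. Now $g'<0$, and Lemma \ref{lem:h}(3) gives
\begin{equation}\label{gd}
\frac{|g'|}g\le\frac{\max(1,\si^{-1})}{b-\rho}\qquad\text{on }(a,b).
\end{equation}

We claim that $q$ changes sign in $(a,b)$. If not, we may assume $q\ge0$. By \eqref{l1} and \eqref{K4}, $\ell(qW')=-2Tq'(\rb)\le0$. But $W'$ is strictly convex. If $L$ is its chord over $[a,b]$, then \eqref{K1} gives the opposite inequality,
$$
\ell(qW')=\ell(q(W'-L))=\int_a^bq\,(L-W')W^{-3/2}d\rho>0 .
$$

So, by \eqref{K2}, $H$ has a positive maximum at some $y_1\in(a,b)$ and a negative minimum at some $y_2\in(a,b)$. Replacing $q$ by $-q$ if necessary, we have $y_1<y_2$. At both points $q'/q=\frac32g'/g<0$, so $q'(y_1)<0<q'(y_2)$. Thus $q_2>0$, the roots of $q$ satisfy $y_1<r_1<y_2<r_2$, and $(r_1+r_2)/2<b$. It follows that
\begin{equation}\label{qd}
-\frac{q'}q=\frac1{r_1-\rho}+\frac1{r_2-\rho}>\frac2{b-\rho}\qquad\text{on }[a,r_1).
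\end{equation}
If $\si\ge1$, then \eqref{gd} and \eqref{qd} contradict $H'(y_1)=0$.

There remains $1/2\le\si<1$. Let $\xi=\min(r_2,b)$, and define $f$ by
$$
f''=-\om-\rho^\si,\qquad f(\xi)=f'(\xi)=0 .
$$
Then $2(\si+2)f$ differs from $\rho W'-(\si+4)W$ by an affine function. By \eqref{K1}, \eqref{l1} and \eqref{K4},
\begin{equation}\label{neg}
2(\si+2)\,\ell(qf)=\int\big((\si+2)q-2\rho q'\big)dx=(\si-2)q_2\int(\rho-\rb)^2dx<0 .
\end{equation}

We now show that $\ell(qf)>0$. At the maximum of $\rho$ we have $0>\rho_{xx}=2|U_x|^2+2b(\om+b^\si)$. So $f''$ is positive and decreasing on $[a,b]$. Hence $f\ge0$, the quotient $f/(\xi-\rho)^2$ decreases on $[a,\xi)$, and $f/(\rho-\xi)$ increases on $(\xi,b]$. Put
$$
H_1=\frac{qf\,\mathbf 1_{\rho<\xi}}{(b-\rho)g^{3/2}},\qquad
H_2=\frac{qf\,\mathbf 1_{\rho>\xi}}{(\rho-a)g^{3/2}} .
$$
Both functions are $C^1$, and \eqref{l2}, \eqref{l3} give
$$
\ell(qf)=\int\frac{H_1(a)-H_1}{\rho-a}\,d\mu+\int\frac{H_2(b)-H_2}{b-\rho}\,d\mu .
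$$
The function $H_2$ is non-decreasing, so the second integral is non-negative. On $[r_1,b]$ we have $H_1\le0$. On $(a,r_1)$ we have $H_1>0$ and, by \eqref{gd} and \eqref{qd},
$$
\frac{H_1'}{H_1}<-\frac2{b-\rho}-\frac2{\xi-\rho}+\frac1{b-\rho}+\frac3{b-\rho}\le0 .
$$
So the first integral is positive. This contradicts \eqref{neg}, and Proposition \ref{prop:rig} is proved. \qed

\end{document}
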